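\documentclass{amsart}
\usepackage{amssymb,amsfonts}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Cx}{\mathbf{C}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}

\begin{document}

\title[Critical ill-posedness for one-dimensional wave maps]
{An explicit example of critical ill-posedness for one-dimensional wave maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Tao's theorem that a wave map from $\R^{1+1}$ to a
sphere of dimension at least two can start at rest, from small smooth data, and
become unbounded in $\dot H^{1/2}$ and $\dot B^{1/2,1}_2$. The solution is
written down explicitly in terms of the motion of a pendulum. The growth is
traced to the fact that a pendulum swings more slowly than its linearization.
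\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $S^{m-1}$ be the unit sphere of $\R^m$, and let $e_1$ be the first
co-ordinate vector. A wave map $\phi:\R^{1+1}\to S^{m-1}$ starting at rest from
the position $f$ is a solution of
\begin{equation}\label{cauchy}
\begin{split}
\phi_{tt}-\phi_{xx}&=(|\phi_x|^2-|\phi_t|^2)\,\phi,\\
\phi(0)&=f,\qquad \phi_t(0)=0.
\end{split}
\end{equation}
All our solutions will be smooth. Such solutions are determined by their data,
by the usual energy estimate on light cones; this is the only fact about the
Cauchy problem that we use.

The scale-invariant Sobolev exponent for \eqref{cauchy} is $1/2$. With
$\hat g(\xi)=\int e^{-ix\xi}g(x)\,dx$ and
$$ b_j(g)=\Big(2^j\int_{2^j\le|\xi|<2^{j+1}}|\hat g(\xi)|^2\,d\xi\Big)^{1/2},
\qquad j\in\mathbf{Z},$$
the two critical norms of interest are
$$ \|g\|_{\dot B^{1/2,1}_2}=\|b_j(g)\|_{\ell^1},\qquad
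\|g\|_{\dot H^{1/2}}\sim\|b_j(g)\|_{\ell^2}.$$
For maps into the sphere these norms are taken after subtracting $e_1$.

Smooth data lead to global solutions (Gu \cite{gu}). Local well-posedness holds
in $H^s$ for every $s>1/2$ (Keel and Tao \cite{keel-tao} for $s>3/4$, and
Machihara, Nakanishi and Tsugawa \cite{mnt} in general). In two or more space
dimensions, Tataru \cite{tataru1}, \cite{tataru2} proved well-posedness for small
data in the critical Besov space. In one dimension the critical theory breaks
down, as the following theorem of Tao shows. (For ill-posedness of related
scalar equations, see \cite{nakanishi}.)

\begin{theorem}\label{main}\cite[Theorem 1.3]{tao}
Let $m>2$, $\eps>0$ and $C>0$. There is a smooth map $f:\R\to S^{m-1}$, equal
to $e_1$ outside $[-C,C]$ and obeying
\begin{equation}\label{small}
\|f-e_1\|_{C^N}\lesssim_{N,C}\eps\quad\text{for every }N\ge0,
\end{equation}
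for which the solution of \eqref{cauchy} satisfies
$$ \|\phi(T)\|_{\dot H^{1/2}}\sim(\log T)^{1/2},\qquad
\|\phi(T)\|_{\dot B^{1/2,1}_2}\sim\log T$$
for all large $T$, with constants depending on $f$. In particular both norms
tend to infinity.
\end{theorem}

As in \cite{tao}, rescaled copies of these solutions can be combined into one
that leaves the critical spaces at once.

\begin{corollary}\label{instant}
Let $m>2$. There are smooth data, arbitrarily small in $\dot B^{1/2,1}_2$, for
which the smooth solution of \eqref{cauchy} has infinite $\dot H^{1/2}$ norm at
every time $0<|t|\le1$.
\end{corollary}

The only earlier proof of Theorem \ref{main} that we know of is the original
one. It uses Pohlmeyer's conservation laws \cite{pohl} to show that the solution
splits into two travelling waves, between which it takes a constant value
$\alpha$, and it observes that the norms grow if $\alpha\neq e_1$. The difficulty
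is to find small data with $\alpha\ne e_1$, because $\alpha-e_1$ vanishes to
fifth order in the size of the data. In \cite{tao} this is done by expanding the
solution in powers of $\eps$ and reducing the fifth-order term, through a long
series of integrations by parts, to a product of two integrals.

We keep Tao's observation about $\alpha$, but we obtain $\alpha$ from an exact
solution. No expansion is needed, and neither are the conservation laws or any
existence theory for \eqref{cauchy}. The inequality $\alpha\neq e_1$ comes down
to the inequality $\sqrt{1-k^2}<1$. The exact solution is made from two known
ingredients: the conformal invariance of the equation (see e.g.\ \cite{pohl},
\cite{keel-tao}), and the rotationally symmetric wave map that physicists call
the pulsating string (see \cite[\S4]{minahan}, \cite[\S2.1]{bdmtt}). The new
step is to combine them so as to produce compactly supported data. Everything
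we need about them is verified below.

We start the proof with the Fourier computation, which is a two-sided version
of the one in \cite[\S1]{tao}. It says that a plateau of width about $2T$, with
edges of bounded width, has critical norms of the required size.

\begin{lemma}\label{plateau}
Let $C>0$ and $0\ne d\in\R^m$. Suppose that the functions $g_T:\R\to\R^m$,
$T\ge C$, are bounded in $C^2$ uniformly in $T$, and that
$$ g_T(x)=d\ \text{ for }|x|\le T-C,\qquad g_T(x)=0\ \text{ for }|x|\ge T+C.$$
Then $\|b_j(g_T)\|_{\ell^q}\sim|d|(\log T)^{1/q}$ for $q=1,2$ and all large $T$.
\end{lemma}

\begin{proof}
The functions $g_T-d\,1_{[-T,T]}$ and $g_T''$ are uniformly bounded and vanish
outside two intervals of length $2C$, so they are $O(1)$ in $L^1$. Hence,
uniformly in $T$,
$$ \hat g_T(\xi)=2d\,\frac{\sin T\xi}{\xi}+O(1),\qquad
\hat g_T(\xi)=O(\xi^{-2}).$$
The second estimate gives $b_j(g_T)=O(2^{-j})$, which we use for $j>0$. For
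$j\le0$ we use the first estimate and substitute $|\xi|=2^js$ to get
$$ b_j(g_T)=|d|\,w(2^jT)+O(2^j),\qquad
w(r)=\Big(8\int_1^2\frac{\sin^2 rs}{s^2}\,ds\Big)^{1/2}.$$
Therefore
$$ \|b_j(g_T)\|_{\ell^q}=|d|\Big(\sum_{j\le0}w(2^jT)^q\Big)^{1/q}+O(1).$$
Now $w(r)\lesssim\min(r,1)$, and $w(r)\to\sqrt2$ as $r\to\infty$. So the terms
with $2^jT<1$ sum to $O(1)$. The remaining $\log_2T+O(1)$ terms are each $O(1)$,
and all but $O(1)$ of them are at least $1$.
\end{proof}

It remains to find a small wave map, initially at rest, which develops such a
plateau.

\section{The construction of $\phi$}\label{construction}

In the null co-ordinates $u=x+t$, $v=x-t$, the equation in \eqref{cauchy} reads
$\phi_{uv}=-(\phi_u\cdot\phi_v)\phi$. Every smooth map with $|\phi|=1$ obeys
$\phi\cdot\phi_{uv}=-\phi_u\cdot\phi_v$. Such a map is thus a wave map as soon as
$\phi_{uv}$ is a scalar multiple of $\phi$ at each point.

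Put $k=\min(\eps,1/2)$, and let $\beta:\R\to\R$ be the smooth solution of
\begin{equation}\label{ode}
\beta'=\sqrt{1-k^2\cos^2\beta},\qquad\beta(0)=0.
\end{equation}
Since $0<\beta'\le1$ everywhere and $\beta'(0)=\sqrt{1-k^2}<1$, we have
\begin{equation}\label{late}
0<\beta(\pi)<\pi.
\end{equation}
Define a map into $\Cx\times\R=\R^3$ by
$$ \psi(\tau,y)=\big(k\,e^{iy}\cos\beta(\tau),\ \beta'(\tau)\big).$$
By \eqref{ode} we have $|\psi|=1$ and $\beta''=k^2\sin\beta\cos\beta$. Writing
$\lambda=k^2\cos2\beta$, we deduce that
$$ \beta'''=\lambda\beta',\qquad
(\cos\beta)''=-\beta''\sin\beta-(\beta')^2\cos\beta=(\lambda-1)\cos\beta.$$
Consequently
\begin{equation}\label{psi}
\psi_{\tau\tau}-\psi_{yy}=\lambda\psi,\qquad\psi_\tau(0,y)=0,
\end{equation}
where the second identity holds because $\sin\beta(0)=0$.

Since $m>2$, there is a linear isometric embedding $R:\Cx\times\R\to\R^m$ with
$R\psi(0,0)=e_1$. Fix a smooth function $\sigma:\R\to[0,\pi]$, depending only on
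$C$, which equals $0$ on $(-\infty,-C]$ and $\pi$ on $[C,\infty)$. Our solution is
\begin{equation}\label{phi}
\phi=R\,\psi\big(\sigma(u)-\sigma(v),\ \sigma(u)+\sigma(v)\big).
\end{equation}
It is smooth and takes values in $S^{m-1}$. By the chain rule and \eqref{psi},
$$ \phi_{uv}=\sigma'(u)\sigma'(v)\,R(\psi_{yy}-\psi_{\tau\tau})
=-\sigma'(u)\sigma'(v)\lambda\,\phi,$$
so $\phi$ is a wave map.

At time zero we have $u=v=x$, so the arguments of $\psi$ in \eqref{phi} are
$\tau=0$ and $y=2\sigma(x)$, and $\partial_ty=\sigma'(x)-\sigma'(x)=0$. By
\eqref{psi} the initial velocity vanishes. The initial position $f$ is given by
\begin{equation}\label{data}
f(x)-e_1=k\,R\big(e^{2i\sigma(x)}-1,\ 0\big).
\end{equation}
This is supported in $[-C,C]$ and obeys \eqref{small}.

Finally we look at later times. If $|x|\ge|t|+C$, then $\sigma(u)$ and
$\sigma(v)$ are both $0$ or both $\pi$, and $\psi(0,2\pi)=\psi(0,0)$. If
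$|x|\le t-C$, then $\sigma(u)=\pi$ and $\sigma(v)=0$. Thus
\begin{equation}\label{shape}
\phi(t,x)=\begin{cases}
e_1&\text{when }|x|\ge|t|+C,\\
\alpha:=R\psi(\pi,\pi)&\text{when }|x|\le t-C.
\end{cases}
\end{equation}
The first components of $\psi(0,0)$ and $\psi(\pi,\pi)$ are $k$ and
$-k\cos\beta(\pi)$. By \eqref{late},
\begin{equation}\label{gap}
|\alpha-e_1|\ge k\big(1+\cos\beta(\pi)\big)>0.
\end{equation}
The arguments of $\psi$ in \eqref{phi} stay in a compact set and have bounded
derivatives, so $\phi(T)$ is bounded in $C^2$ uniformly in $T$. Lemma
\ref{plateau} therefore applies to $g_T=\phi(T)-e_1$ with $d=\alpha-e_1$, and
Theorem \ref{main} follows. \qed

\section{Further remarks}

The example has a mechanical interpretation. The curve $\psi(\tau,\cdot)$ is a
circle of latitude with signed angular radius $\theta(\tau)$, where
$\sin\theta=k\cos\beta$, and $2\theta$ solves the pendulum equation
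$(2\theta)''+\sin2\theta=0$. Released from rest, the circle shrinks to the pole,
passes through it, and regains its original size with each point moved to the
opposite side. To have $\alpha=e_1$, this swing would have to end at $\tau=\pi$,
as it does for the linearized pendulum. By \eqref{late} the true pendulum is
still on its way at that moment.

This also accounts for the fifth power found in \cite{tao}. As $k\to0$, equation
\eqref{ode} gives $\beta'=1-\frac12k^2\cos^2\tau+O(k^4)$ on $[0,\pi]$, so the
delay is $\pi-\beta(\pi)=\frac\pi4k^2+O(k^4)$. It occurs at a turning point of a
swing of amplitude $k$, and so produces a displacement of order
$k\cdot(k^2)^2$. To be precise, the first components of $\psi(0,0)$ and
$\psi(\pi,\pi)$ differ by the quantity $k(1+\cos\beta(\pi))$ in \eqref{gap}, and
the last components differ by $O(k^2\sin^2\beta(\pi))=O(k^6)$. Hence
$$ |\alpha-e_1|=\frac{\pi^2}{32}\,k^5+O(k^7).$$

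For completeness we carry out the superposition argument indicated in
\cite{tao}.

\begin{proof}[Proof of Corollary \ref{instant}]
Take $C=1$ and $0<\delta<1$. For $n\ge1$ let $\phi_n$ be the solution \eqref{phi}
with $k=2^{-n}\delta$, and let $\alpha_n\neq e_1$ be its interior value. Choose
powers of two $\rho_n\le2^{-n}$ so small that
$|\alpha_n-e_1|^2\log(1/\rho_n)\to\infty$, and set
$$ \phi(t,x)=e_1+\sum_{n\ge1}
\Big(\phi_n\Big(\frac t{\rho_n},\frac{x-5n}{\rho_n}\Big)-e_1\Big),
\qquad|t|\le1.$$
By \eqref{shape} the $n$th summand is supported in $|x-5n|\le3/2$. These sets are
disjoint, so $\phi$ is a smooth wave map starting at rest. The Besov norm is
invariant under translations and dyadic dilations, so \eqref{data} gives
$\|\phi(0)\|_{\dot B^{1/2,1}_2}\lesssim\delta$.

By time reversal we may assume $0<t\le1$. Let $n$ be so large that $\rho_n<t$. For
$a,b\in[\rho_n,t]$, the map $\phi(t)$ equals $\alpha_n$ at $5n+t-a$ and $e_1$ at
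$5n+t+b$. The standard double integral formula for the $\dot H^{1/2}$ norm gives
\begin{align*}
\|\phi(t)\|_{\dot H^{1/2}}^2
&\sim\iint\frac{|\phi(t,x)-\phi(t,x')|^2}{|x-x'|^2}\,dx\,dx'\\
&\ge|\alpha_n-e_1|^2\int_{\rho_n}^t\int_{\rho_n}^t\frac{da\,db}{(a+b)^2}
\ \ge\ |\alpha_n-e_1|^2\log\frac t{4\rho_n},
\end{align*}
and the last expression tends to infinity with $n$.
\end{proof}

\end{document}
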